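\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{Proof}{\par\noindent{\it Proof. }}{\hfill$\square$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{nott}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}

\title{{\bf Cusps on Plane Curves of Degrees Twelve and Thirteen}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $C$ be a reduced curve in the complex projective plane, with equation
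$$
C: F(x,y,z)=0; \qquad \text{$F$ homogeneous of degree $d$.}
$$
The simplest singular points of $C$ are the {\bf nodes}, with local equation $y^2=x^2$, and the (ordinary) {\bf cusps}, with local equation $y^2=x^3$. The possible numbers of nodes have been known since Severi. For cusps there is no comparable answer. Set
$$
k(d):=\text{the largest number of cusps on a curve of degree $d$ with only nodes and cusps.}
$$
Only a few values of $k(d)$ are known. In degree twelve, Hirano constructed a curve with $39$ cusps in 1992, while the best upper bound is $40$. In this paper we close that gap, and we also settle the next degree.

\begin{thm}\label{MThm}
We have
$$
k(12)=40 \qquad\text{and}\qquad k(13)=45 .
$$
Both values are attained by irreducible curves.
\end{thm}

\subsection{History of the problem}

The question of which numbers of cusps occur goes back at least to Lefschetz \cite{le}. For $d\le 6$ the Pl\"ucker formulas give the correct maximum. Zariski \cite{za} found a further restriction, coming from the irregularity of cyclic coverings of the plane, which determines the next two cases:
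$$
k(3)=1,\quad k(4)=3,\quad k(5)=5,\quad k(6)=9,\quad k(7)=10,\quad k(8)=15 .
$$
In degree thirteen Zariski's method gives the bound $45$. Hirzebruch \cite{hz} and Ivinskis \cite{iv} applied Miyaoka's inequality to double planes, and obtained in particular $k(12)\le 40$. Langer's refinement \cite{la} gives the same integer in this degree.

In the other direction, Hirano \cite{hn} pulled back curves of small degree under coverings of the plane branched along suitable tangent lines. This gave $k(10)=26$ and $k(12)\ge 39$. The method was developed further by Calabri, Paccagnan and Stagnaro \cite{cps}. The survey of Greuel and Shustin \cite{gs} tabulates the bounds for $d\le 12$, and leaves the case $d=12$ open. We know of no earlier curve of degree thirteen that attains Zariski's bound.

\subsection{Outline of the Proof}

Since the upper bounds are known, the task is to construct two curves.
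\begin{enumerate}
\item We take a plane quartic $\Gamma$ through the twelve vertices of the triangles in the Hesse pencil. It carries a function $t$ of degree four, ramified at exactly these points.
\item We find a second function $u$ on $\Gamma$ which has four double zeros, and whose differential also vanishes at the twelve vertices.
\item The functions $t$ and $u^{1/3}$ then parametrize a curve of degree twelve with $3\cdot 12+4=40$ cusps.
\item For degree thirteen, we find a quintic $H$ with five cusps, and two conics $G_1,G_2$, each tangent to $H$ at five points.
\item We deform the non-reduced curve $HG_1^2G_2^2=0$. The five cusps survive, each of the ten tangencies produces three cusps, and the four points of $G_1\cap G_2$ produce ten more.
\end{enumerate}

\begin{remark}
Turning a tangency into a cusp by extracting a cube root is the device used by Zariski and Hirano. Step 5 is in the spirit of Viro's patchworking, as extended to singular curves by Shustin \cite{sh}, but we give a direct proof.
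\end{remark}

\begin{remark}
The constructions are special to these two degrees. We do not determine $k(d)$ in general, nor its asymptotic growth.
\end{remark}

\section{Basic Definitions and Notation}

We work over $\C$. This section collects the standard facts that will be needed. The main symbols are listed in the Appendix.

\subsection{Recognizing Cusps}

\begin{defn}
Let $N$ be a smooth, connected projective curve, and let $\nu:N\to\p^2$ be birational onto its image. For $P\in N$, let $m_P$ be the multiplicity of the corresponding branch of $\nu(N)$. The {\bf total ramification} of $\nu$ is
$$
\beta(\nu):=\sum_{P\in N}(m_P-1).
$$
\end{defn}

Note that $m_P\ge2$ exactly when $d\nu$ vanishes at $P$.

\begin{lemma}\label{LC}
Suppose that $N$ has genus $g$, that $\nu(N)$ has degree $d$, and that
$$
\beta(\nu)\ \ge\ \delta:=\tfrac12(d-1)(d-2)-g .
$$
Then $\nu(N)$ has exactly $\delta$ singular points, and all of them are cusps.
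\end{lemma}

\begin{Proof}
By the genus formula, $\delta$ is the sum of the delta invariants of all branches, plus the intersection numbers of all pairs of branches through a common point. A branch of multiplicity $m$ has delta invariant at least $m(m-1)/2\ge m-1$. Hence $\delta\ge\beta(\nu)$, and equality must hold throughout. So no two branches meet, and each singular branch has multiplicity two and delta invariant one. Such a branch is a cusp.
\end{Proof}

\subsection{Upper Bounds}

\begin{thm}[Hirzebruch, Ivinskis]\label{THI}
Let $C$ be a reduced plane curve of even degree $d\ge6$, with $n$ nodes, $k$ cusps, and no other singularities. Then
$$
\tfrac92\,n+8k\le \tfrac12\,d(5d-6).
$$
\end{thm}

\begin{Proof}
See \cite{hz}, \cite{iv}; the statement is also in \cite[Section 1.3]{gs}.
\end{Proof}

We need Zariski's bound for curves with arbitrary singularities, so we include the usual proof by multiplier ideals.

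\begin{thm}[Zariski]\label{TZ}
A reduced plane curve $C$ of degree $d$ has at most
$$
z(d):=\binom{\lfloor 5d/6\rfloor}{2}
$$
singular points that are not nodes.
\end{thm}

\begin{Proof}
Let $\mathcal J$ be the multiplier ideal of $\frac56C$. Since $C$ is reduced, $\mathcal J$ defines a finite scheme. A point of type $A_j$ has log canonical threshold $\frac12+\frac1{j+1}$, and a point of multiplicity at least three has threshold at most $\frac23$. Thus the scheme contains every singular point that is not a node.

Put $m=\lfloor 5d/6\rfloor-2$. As $m+3>5d/6$, Nadel's vanishing theorem \cite[Theorem 9.4.8]{lz} gives $H^1(\p^2,\mathcal J(m))=0$. The scheme therefore has length at most $h^0(\cO_{\p^2}(m))=z(d)$.
\end{Proof}

\subsection{Deformations of Singular Points}

\begin{defn}
The {\bf Tjurina ideal} of an isolated plane curve singularity $f=0$ is $(f,f_x,f_y)$. The quotient of the local ring by this ideal is the {\bf Tjurina algebra} $T(f)$.
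\end{defn}

For the cusp $y^2=x^3$ the Tjurina ideal is $(x^2,y)$. Hence $\dim T(f)=2$, and every element of the ideal has order at least three along the branch.

\begin{lemma}\label{LV}
Let $f_1,\dots,f_r$ be isolated plane curve singularities. Let $F_i(x,y;\sigma,\lambda)$ be holomorphic deformations of the $f_i$, with parameters $(\sigma,\lambda)$ near $(\sigma_0,0)\in\C^n\times\C$. Assume that differentiation with respect to $\sigma$ at $(\sigma_0,0)$ gives a surjection
$$
\C^n\longrightarrow T(f_1)\oplus\cdots\oplus T(f_r).
$$
\begin{itemize}
\item[(a)] For $\lambda=0$, the values of $\sigma$ for which all the singularities persist form a manifold near $\sigma_0$. Its tangent space is the kernel of this surjection.
\item[(b)] Suppose each $f_i$ is a cusp or a tacnode $y^2=x^4$. Then for every small $\lambda$ there is a $\sigma$ near $\sigma_0$ such that each of the curves $F_i(x,y;\sigma,\lambda)=0$ has a cusp.
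\end{itemize}
\end{lemma}

\begin{Proof}
The deformations are induced from the semiuniversal deformations of the $f_i$ by a holomorphic map $\Phi(\sigma,\lambda)$ to $\bigoplus T(f_i)$, whose derivative in $\sigma$ is the given surjection \cite[Chapter II, Section 1]{gls}. Part (a) follows from the implicit function theorem. By the same theorem, the image of $\Phi(\cdot,\lambda)$ contains a fixed neighbourhood of zero for all small $\lambda$. This gives (b), because a tacnode has the arbitrarily small deformations $y^2=x^4+\epsilon x^3$.
\end{Proof}

\section{A Curve of Degree Twelve}

This section is devoted to the following result.

\begin{thm}\label{T12}
There is an irreducible plane curve of degree $12$ with $40$ cusps and no other singular points.
\end{thm}

\subsection{A Net of Quartics}

\begin{nott}
Let $\omega$ be a primitive cube root of unity, and put
$$
Q=(Q_1,Q_2,Q_3):=\bigl(x(y^3-z^3),\ y(z^3-x^3),\ z(x^3-y^3)\bigr),
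$$
$$
\Delta:=(x^3-y^3)(y^3-z^3)(z^3-x^3).
$$
Let $V$ be the set of common zeros of the $Q_i$. It consists of twelve points: the three coordinate points and the nine points $(1:\omega^i:\omega^j)$. For $(a,b,c)\in\C^3$, define
$$
\begin{array}{rcl}
\Gamma&:&aQ_1+bQ_2+cQ_3=0,\\
L&:=&a(b^3-c^3)x+b(c^3-a^3)y+c(a^3-b^3)z,\\
M&:=&ax+by+cz.
\end{array}
$$
\end{nott}

The map $Q$ is classical. It sends a point to its tangential point on the cubic of the Hesse pencil through it, and the curves $\Gamma$ are Caporali's quartics; see \cite{ad} for the geometry of the pencil. We shall use only the following identities, each of which is checked by expanding:
\begin{eqnarray}
h(Q_1,Q_2,Q_3)&=&h(x,y,z)\,\Delta\qquad\text{for $h=xyz$ and $h=x^3+y^3+z^3$},\label{E1}\\
Q_1+Q_2+Q_3&=&(x-y)(y-z)(z-x)(x+y+z),\label{E2}\\
xQ_1+yQ_2+zQ_3&=&(x-y)(y-z)(z-x)(xy+yz+zx).\label{E3}
\end{eqnarray}

\begin{remark}\label{RS}
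The equation of $\Gamma$ and the forms $L$, $M$, $\Delta$ are unchanged if $(x,y,z)$ and $(a,b,c)$ are permuted cyclically at the same time. They are also unchanged if $x,y,z$ are multiplied by cube roots of unity and $a,b,c$ are divided by the same roots. Thus, for general $(a,b,c)$, local statements at the points of $V$ need only be verified at
$$
v_0=(1:0:0)\qquad\text{and}\qquad v_1=(1:1:1).
$$
\end{remark}

\begin{lemma}\label{LG}
For general $(a,b,c)$, the quartic $\Gamma$ is smooth. The lines $L=0$ and $M=0$ cut out reduced divisors $D$ and $D'$ on $\Gamma$, and $D$, $D'$, $V$ are pairwise disjoint.
\end{lemma}

\begin{Proof}
\begin{enumerate}
\item By Bertini's Theorem, $\Gamma$ is smooth away from $V$. The gradient of its equation is $(0,-b,c)$ at $v_0$, and $3(c-b,a-c,b-a)$ at $v_1$. So $\Gamma$ is smooth, and at these two points it has local parametrizations
\begin{equation}\label{E4}
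(1,\,cs,\,bs)+O(s^2),\qquad (1+as,\,1+bs,\,1+cs)+O(s^2).
\end{equation}

\item A general line $M=0$ misses $V$. So does $L=0$, because $L(v_0)=a(b^3-c^3)$ and $L(v_1)=(a-b)(b-c)(c-a)(a+b+c)$.

\item The remaining conditions are open, so one example of each is enough. Take $c=0$, $ab\ne0$ and $a^3\neq b^3$. The two lines are then parametrized by $(a^2s:b^2s:z)$ and $(bs:-as:z)$, and the equation of $\Gamma$ restricts to
$$
(b^3-a^3)\,s\,(a^3b^3s^3+z^3)\qquad\text{and}\qquad ab\,s\,\bigl((b^3-a^3)s^3-2z^3\bigr).
$$
Each form has four distinct roots. Hence $D$ and $D'$ are reduced in general.

\item Take $(a^3,b^3,c^3)=(1,2,3)$. The two lines meet at $(1/a,0,-1/c)$, where the equation of $\Gamma$ has the value $-2/3$. Hence $D$ and $D'$ are disjoint in general.
\end{enumerate}
\end{Proof}

Fix a general $(a,b,c)$ for the rest of this section. By the definition of $\Gamma$, the map $Q$ induces a morphism
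$$
\tau:\Gamma\longrightarrow\{M=0\}\cong\p^1 .
$$

\begin{prop}\label{PT}
\begin{itemize}
\item[(a)] The morphism $\tau$ has degree $4$, and its ramification divisor is $V$.
\item[(b)] The extension $\C(\Gamma)/\tau^*\C(\p^1)$ has no proper intermediate field.
\item[(c)] The fibers of $\tau$ are not canonical divisors.
\end{itemize}
\end{prop}

\begin{Proof}
\begin{itemize}
\item[(a)] Along the parametrizations (\ref{E4}) we have, respectively,
$$
Q=s\,(0,-c,b)+O(s^2),\qquad Q=3s\,(b-c,\,c-a,\,a-b)+O(s^2).
$$
So each point of $V$ is a simple base point of $Q$ on $\Gamma$, and $\deg\tau=16-12=4$.

The form $Q_1$ vanishes to order at least three at $v_0$. After the factor $s$ is removed, we see that $\tau(v_0)$ lies on the line $x=0$, and that $\tau$ is ramified at $v_0$. Similarly $Q_1+Q_2+Q_3$ vanishes to order at least three at $v_1$, by (\ref{E2}). Hence $\tau(v_1)$ lies on $x+y+z=0$, and $\tau$ is ramified at $v_1$. By Remark \ref{RS}, $\tau$ is ramified at all twelve points of $V$. Since $\Gamma$ has genus three, the ramification divisor has degree twelve, so it equals $V$.

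\item[(b)] The branch points are the intersections of the general line $M=0$ with the twelve lines $x=0$, $y=0$, $z=0$ and $x+\omega^iy+\omega^jz=0$. They are therefore distinct. Thus the monodromy group is transitive and generated by transpositions. It is then $S_4$, which is primitive.

\item[(c)] Canonical divisors on $\Gamma$ are cut out by lines. The fiber through $v_0$ has multiplicity exactly two there. In the chart $x=1$, however, the equation of $\Gamma$ is $cz-by$ plus terms of order at least three. So $v_0$ is a flex, and no line meets $\Gamma$ at $v_0$ with multiplicity two.
\end{itemize}
\end{Proof}

\subsection{A Function with the Same Critical Points}

Choose general linear forms $\ell_0,\ell_1$, and define rational functions on $\Gamma$ by
$$
t:=\frac{\ell_1(Q)}{\ell_0(Q)},\qquad u:=\frac{L^2M\Delta}{\ell_0(Q)^3}.
$$
Thus $t$ is $\tau$ followed by an affine coordinate on the target. Its polar divisor $E$ is a general fiber of $\tau$, and is disjoint from $D$, $D'$ and $V$.

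\begin{prop}\label{PU}
\begin{itemize}
\item[(a)] $\dv(u)=2D+D'-3E$.
\item[(b)] The differential $du$ vanishes at every point of $V$.
\item[(c)] $\C(t,u)=\C(\Gamma)$.
\end{itemize}
\end{prop}

\begin{Proof}
\begin{itemize}
\item[(a)] The curve $\Delta=0$ has a triple point at each point of $V$, and it meets $\Gamma$ in a divisor of degree $36$. That divisor is therefore $3V$. The form $\ell_0(Q)$ cuts out $V+E$, and the formula follows.

\item[(b)] For either of the cubics $h$ in (\ref{E1}),
$$
u=\frac{L^2M}{h}\cdot\frac{h(Q)}{\ell_0(Q)^3}.
$$
The second factor is a polynomial in $t$, so its differential vanishes on $V$. It remains to treat the first factor, choosing $h$ to be non-zero at the point in question. We compute logarithmic derivatives at $s=0$ along (\ref{E4}).

At $v_0$, take $h=x^3+y^3+z^3$. Then
$$
\frac{L'}{L}=\frac{bc(c^3-a^3)+bc(a^3-b^3)}{a(b^3-c^3)}=-\frac{bc}{a},\qquad
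\frac{M'}{M}=\frac{2bc}{a},\qquad \frac{h'}{h}=0 .
$$
At $v_1$, take $h=xyz$. Applying (\ref{E2}) and (\ref{E3}) to $(a,b,c)$ gives
$$
\frac{L'}{L}=\frac{ab+bc+ca}{a+b+c},\qquad
\frac{M'}{M}=\frac{a^2+b^2+c^2}{a+b+c},\qquad \frac{h'}{h}=a+b+c .
$$
In both cases
$$
2\,\frac{L'}{L}+\frac{M'}{M}-\frac{h'}{h}=0 .
$$
The other points of $V$ are covered by Remark \ref{RS}.

\item[(c)] By Proposition \ref{PT}(b), it is enough to show that $u\notin\C(t)$. The map $\tau$ is unramified at all zeros of $u$. So if $u$ were a function of $t$, its four double zeros would form a fiber of $\tau$. But $D$ is a canonical divisor, and this contradicts Proposition \ref{PT}(c).
\end{itemize}
\end{Proof}

\subsection{The Triple Covering}

We can now prove Theorem \ref{T12}.

\medskip
\begin{Proof}
\begin{enumerate}
\item Let $\pi:N\to\Gamma$ be the smooth cyclic covering given by $w^3=u$. By Proposition \ref{PU}(a), it is connected, totally ramified over the eight points of $D$ and $D'$, and unramified elsewhere. Hence
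$$
2g(N)-2=3\cdot4+2\cdot8=28,\qquad g(N)=15 .
$$
Write $\pi^*D=3\tilde D$ and $\pi^*D'=3\tilde D'$. Then
\begin{equation}\label{E5}
\dv(w)=2\tilde D+\tilde D'-\pi^*E .
\end{equation}

\item Define
$$
\nu:=(1:t:w):N\longrightarrow\p^2,\qquad C_{12}:=\nu(N).
$$
By Proposition \ref{PU}(c), $\nu$ is birational onto its image. Both $t$ and $w$ have polar divisor $\pi^*E$, so $C_{12}$ has degree $12$.

\item There are $36$ points of $N$ above $V$. At each of them $w$ is finite and non-zero, and $dt=du=0$. Hence $d\nu=0$ there.

\item At each of the four points of $\tilde D$, the function $t$ is regular and $dt=0$, because $\pi$ is ramified. Also $dw=0$, by (\ref{E5}). Hence $d\nu=0$ at these points too.

\item Consequently $\beta(\nu)\ge40$. Since $\frac12\cdot11\cdot10-15=40$, Lemma \ref{LC} shows that the singularities of $C_{12}$ are exactly $40$ cusps.
\end{enumerate}
\end{Proof}

\begin{remark}
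All the genericity assumptions are Zariski open, so $a,b,c,\ell_0,\ell_1$ may be chosen rational. The curve $C_{12}$ is then defined over $\Q$.
\end{remark}

The next two corollaries describe the curve further. They are not needed for Theorem \ref{MThm}.

\begin{cor}
The dual curve of $C_{12}$ also has degree $12$, with $40$ cusps and no other singular points.
\end{cor}

\begin{Proof}
Let $d^*$ and $\beta^*$ be the degree and total ramification of the dual curve. The Pl\"ucker formulas
$$
d^*=2d+2g-2-\beta,\qquad d=2d^*+2g-2-\beta^*
$$
give $d^*=12$ and $\beta^*=40$. Now apply Lemma \ref{LC}.
\end{Proof}

\begin{cor}
Let $f(t,w)=0$ be the affine equation of $C_{12}$. Then the elliptic curve $Y^2=X^3+f(t,w)$ has rank $10$ over $\C(t,w)$.
\end{cor}

\begin{Proof}
For an irreducible curve of degree $6e$ with only nodes and cusps, this rank is $2h^1(\cI_Z(5e-3))$, where $Z$ is the set of cusps (\cite{cl}, \cite{kl}). Here $h^1(\cI_Z(7))=4+h^0(\cI_Z(7))$, so we must show that $h^0(\cI_Z(7))=1$.

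By adjunction, $H^0(\cI_Z(7))\cong H^0(N,K_N\otimes\nu^*\cO(-2))$. We have $K_N\sim5\tilde D+2\tilde D'$, and by (\ref{E5}) a line cuts out $2\tilde D+\tilde D'$. So the space in question is $H^0(N,\cO(\tilde D))$. It is spanned by functions $\phi w^j$, with $\phi\in\C(\Gamma)$ and $j=0,1,2$. Such a function has order $\equiv2j$ along $\tilde D$ and $\equiv j$ along $\tilde D'$, modulo $3$. For $j\ne1$ it has no poles, and is constant. For $j=1$ its divisor would be $\tilde D'-\tilde D$. Then $\dv(\phi)=E-D$, contrary to Proposition \ref{PT}(c).
\end{Proof}

\section{A Quintic and Two Conics}

We turn to degree thirteen. In this section we construct the configuration from which the curve will be obtained. A curve and its equation are denoted by the same letter.

\begin{thm}\label{TQ}
There exist a quintic $H$ and smooth conics $G_1$, $G_2$ such that:
\begin{itemize}
\item[(a)] $H$ has five cusps, and the space of quintic forms maps onto the direct sum of their Tjurina algebras;
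\item[(b)] each $G_i$ is simply tangent to $H$ at five distinct smooth points of $H$;
\item[(c)] $G_1$ and $G_2$ meet transversally in four points, none of them on $H$.
\end{itemize}
\end{thm}

First we note how tangencies behave under deformation. Let a smooth conic $G$ be simply tangent to a quintic $H$ at five smooth points of $H$, and work in an affine chart containing them. At each such point $p$ we have $dH=c_p\,dG$ with $c_p\ne0$, and $H|_G$ has a non-degenerate critical point. For a nearby pair $(H',G')$, let $h_p(H',G')$ be the nearby critical value of $H'|_{G'}$. It vanishes exactly when the tangency persists.

\begin{lemma}\label{LT}
The differential of $h_p$ at $(H,G)$ is
$$
(\dot H,\dot G)\longmapsto \dot H(p)-c_p\,\dot G(p).
$$
The five functions $h_p$ have independent differentials in the variable $G'$ alone.
\end{lemma}

\begin{Proof}
The formula is Lagrange's rule for the variation of a constrained critical value. Five distinct points of a smooth conic impose independent conditions on conics, which gives the second statement.
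\end{Proof}

We now prove Theorem \ref{TQ}.

\medskip
\begin{Proof}
\begin{enumerate}
\item Begin with the symmetric quintic
$$
H_0=4(x^5+y^5)-15x^2y^2+10xy-3 .
$$
In the local coordinates $x=re^{\theta}$, $y=re^{-\theta}$,
$$
H_0=\varphi(r)+8r^5(\cosh5\theta-1),
$$
where
$$
\varphi(r)=(r-1)^3(8r^2+9r+3),\qquad \varphi'(r)=20r(r-1)^2(2r+1).
$$
So $H_0$ has cusps at the five points $(\zeta,\zeta^{-1})$, $\zeta^5=1$. The class of a function in the Tjurina algebra at such a point is determined by its value and its $r$-derivative there.

For $g=1,x,x^2,x^3,y$, the functions $g$ and $xy\,g$ have independent classes at $(1,1)$. These five pairs belong to the five different characters of the group $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$, which permutes the cusps simply transitively. Hence $H_0$ satisfies (a).

\item Let $r_1,r_2$ be the roots of $8r^2+9r+3$. They are non-zero, and $r_1^2\ne r_2^2$. The conic $G_{i,0}=xy-r_i^2$ is simply tangent to $H_0$ at the five smooth points $(r_i\zeta,r_i\zeta^{-1})$, with
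$$
c_p=\frac{\varphi'(r_i)}{2r_i}=10(r_i-1)^2(2r_i+1).
$$
So (b) holds. The two conics meet only at $(1:0:0)$ and $(0:1:0)$, which are not on $H_0$. They are tangent to each other at those points, and it remains to remove these tangencies.

\item Put
$$
\dot H=(x^2+y^2)(1+xy)-2(x^3+y^3).
$$
At $(r\zeta,r\zeta^{-1})$ this equals $(r-1)^2(x^2+y^2)$, so $\dot H$ lies in the Tjurina ideal of every cusp. By Lemma \ref{LV}(a), there is a holomorphic family of quintics
$$
H_\epsilon=H_0+\epsilon\dot H+O(\epsilon^2)
$$
with five cusps. The surjectivity in (a) is an open condition in this family.

\item By Lemma \ref{LT} and the implicit function theorem, the two conics deform holomorphically so as to satisfy (b). Their first-order terms are determined, up to multiples of $G_{i,0}$, by $\dot H(p)=c_p\dot G_i(p)$. After rescaling the equations, we get
$$
G_{i,\epsilon}=xy-r_i^2z^2+\epsilon\,\kappa_i\,(x^2+y^2)+O(\epsilon^2),\qquad
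\kappa_i=\frac1{10(2r_i+1)} .
$$
Note that $\kappa_1\ne\kappa_2$. In the chart $x=1$, solve both equations for $y$ and subtract. The intersection points near $(1:0:0)$ are given by
$$
(r_1^2-r_2^2)z^2-\epsilon(\kappa_1-\kappa_2)+O(\epsilon^2)+O(\epsilon z^4)=0 .
$$
For small $\epsilon\ne0$ this equation has two distinct small roots. The same computation applies near $(0:1:0)$. Thus (c) holds as well.
\end{enumerate}
\end{Proof}

\section{A Curve of Degree Thirteen}

Here we deform the configuration of Theorem \ref{TQ} in order to prove

\begin{thm}\label{T13}
There is a form $F$ of degree $13$ such that $F=0$ has at least $45$ cusps.
\end{thm}

\subsection{Two Local Models}

\begin{lemma}\label{LM}
Let $A,B,B'$ be non-zero complex numbers.
\begin{itemize}
\item[(a)] There is a polynomial $P$ of degree at most two such that the affine curve
$$
AX^2Y^2+BX^3+B'Y^3+P=0
$$
has three cusps. The polynomials of degree at most two map onto the direct sum of their Tjurina algebras.
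\item[(b)] There is a polynomial $P$ in the span of $1,X,Y,XY$ such that
$$
AX^2Y^2+BX^2+B'Y^2+P=0
$$
has a tacnode. This span maps onto its Tjurina algebra.
\end{itemize}
\end{lemma}

\begin{Proof}
By rescaling $X$, $Y$ and the equation, we may give $A,B,B'$ any non-zero values.
\begin{itemize}
\item[(a)] Take the discriminant of $T^3-XT^2+YT-1$, namely
$$
X^2Y^2-4X^3-4Y^3+18XY-27 .
$$
This is the irreducible quartic with three cusps, at $(3\omega^j,3\omega^{2j})$. A conic lying in all three Tjurina ideals would meet it with multiplicity at least nine, contrary to B\'ezout's Theorem. So the map between the two six-dimensional spaces is injective, and hence surjective.
\item[(b)] Take $X^2Y^2+(X+Y)^2$. It has a tacnode at the origin, with Tjurina ideal $(X+Y,X^3)$. The quotient is spanned by $1$, $X$ and $XY$.
\end{itemize}
\end{Proof}

\subsection{Coordinates and Weights}

Fix $H,G_1,G_2$ as in Theorem \ref{TQ}, and put $G=G_1G_2$. Call the ten points of tangency points of {\bf type I}. Call three of the points of $G_1\cap G_2$ points of {\bf type II}, and the fourth a point of {\bf type III}. We use an affine chart that contains these fourteen points and the five cusps of $H$. By B\'ezout's Theorem, $G$ does not vanish at the cusps.

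To a nearby triple of equations we attach two vectors. The first is the vector $h=(h_p)\in\C^{10}$ of critical values at the points of type I. The second is the point $v\in\C^{10}$ which the quintic determines in the product of the semiuniversal bases of the five cusps. By Theorem \ref{TQ}(a) and Lemma \ref{LT}, the map to $(h,v)$ is a submersion. Choose a holomorphic local section through our triple. From now on, $H$, $G_1$ and $G_2$ are thereby regarded as holomorphic functions of $(h,v)$ near $(0,0)$.

At each of the fourteen points we choose local coordinates $x,y$, depending holomorphically on $(h,v)$.
\begin{itemize}
\item At a point $p$ of type I, take $y=G$, and let $x$ be a second coordinate vanishing at the critical point of $H|_{y=0}$. Then
\begin{equation}\label{E6}
H\equiv h_p+\alpha_p\,y+\beta_p\,x^2\pmod{(x^3,xy,y^2)},
\end{equation}
where $\alpha_p$ and $\beta_p$ are non-vanishing functions of $(h,v)$.
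\item At a point $q$ of type II or III, take $x=G_1$ and $y=G_2$. The value $\gamma_q$ of $H$ at the origin is a non-vanishing function of $(h,v)$.
\end{itemize}

\begin{nott}
To each of the fourteen points $q$ we attach weights for $x$ and $y$, an integer $m_q$, an ideal $J_q$, and a set of monomials $S_q$:
$$
\begin{array}{c|c|c|c|l|l}
\text{type}&\wt x&\wt y&m_q&J_q&S_q\\ \hline
\text{I}&2&4&12&(x^3,\ x^2y,\ y^2)&1,\ x,\ y,\ x^2,\ xy\\
\text{II}&6&6&24&(x^3,\ y^3,\ x^2y^2)&1,\ x,\ y,\ x^2,\ xy,\ y^2\\
\text{III}&3&3&12&(x^2,\ y^2)&1,\ x,\ y,\ xy
\end{array}
$$
Let $\Sigma$ be the finite subscheme of $\p^2$ defined by the ideals $J_q$.
\end{nott}

\begin{remark}\label{RW}
Two facts can be read from the table.
\begin{itemize}
\item[(a)] Every monomial in $J_q$ has weight at least $m_q-6$. Equality holds only for $x^3$ in type I, for $x^3,y^3$ in type II, and for $x^2,y^2$ in type III. We call these the {\bf extreme} monomials. None of them is divisible by $G$.
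\item[(b)] Every monomial in $S_q$ has weight at most $m_q-6$. Equality holds only for $xy$ in types I and III.
\end{itemize}
\end{remark}

\subsection{Interpolation}

\begin{prop}\label{PI}
There are forms $W$ and $e_{q,\mu}$ $(\mu\in S_q)$ of degree $13$, holomorphic in $(h,v)$, with the following properties.
\begin{itemize}
\item[(a)] $W$ lies in every $J_q$, and every extreme monomial occurs in $W$ with non-zero coefficient.
\item[(b)] $e_{q,\mu}\equiv\mu\pmod{J_q}$, and $e_{q,\mu}\in J_{q'}$ for all $q'\ne q$.
\item[(c)] If $\mu=xy$ and $q$ has type I or III, then $e_{q,\mu}$ is divisible by $G$.
\end{itemize}
\end{prop}

\begin{Proof}
\begin{enumerate}
\item First let $(h,v)=(0,0)$. For a finite scheme $Z$, the residual scheme $Z'$ with respect to $G_i$ is defined by the ideal $(\cI_Z:G_i)$. There is an exact sequence
\begin{equation}\label{E7}
0\longrightarrow\cI_{Z'}(n-2)\longrightarrow\cI_Z(n)\longrightarrow\cI_{Z\cap G_i,\,G_i}(n)\longrightarrow0 .
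\end{equation}
Since $G_i\cong\p^1$, the last term has no $H^1$ if $Z\cap G_i$ has length at most $2n+1$.

\item Starting from $\Sigma_0=\Sigma$, take residuals with respect to $G_1$, $G_2$, $G_1$, $G_2$ in turn, and call them $\Sigma_1,\dots,\Sigma_4$. The local ideals are
$$
\begin{array}{c|c|c|c|c}
&\text{type I, on $G_1$}&\text{type I, on $G_2$}&\text{type II}&\text{type III}\\ \hline
\Sigma_0&(x^3,x^2y,y^2)&(x^3,x^2y,y^2)&(x^3,y^3,x^2y^2)&(x^2,y^2)\\
\Sigma_1&(x^2,y)&(x^3,x^2y,y^2)&(x^2,y^3,xy^2)&(x,y^2)\\
\Sigma_2&(x^2,y)&(x^2,y)&(x^2,y^2,xy)&(x,y)\\
\Sigma_3&(1)&(x^2,y)&(x,y)&(1)
\end{array}
$$
and $\Sigma_4$ is empty. The four successive intersections with the conics have lengths
$$
15+9+2=26,\qquad 15+6+1=22,\qquad 10+6+1=17,\qquad 10+3=13 .
$$
For $n=13,11,9,7$ the permitted lengths are $27,23,19,15$. Therefore
\begin{equation}\label{E8}
H^1(\cI_{\Sigma_0}(13))=H^1(\cI_{\Sigma_1}(11))=H^1(\cI_{\Sigma_2}(9))=0 .
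\end{equation}

\item The first vanishing in (\ref{E8}) gives forms satisfying (b). For (c), use the third vanishing to find a form $U$ of degree nine which lies in the ideal of $\Sigma_2$ at all points other than $q$. At $q$, require it to be congruent modulo that ideal to $x$ in type I, and to $1$ in type III. Then $e_{q,xy}=GU$ satisfies (b) and (c).

\item By the second vanishing and (\ref{E7}), some section of $\cI_\Sigma(13)$ has non-zero restriction to $G_1$. This restriction has $26$ zeros, so its divisor is exactly $\Sigma\cap G_1$. The same holds with the conics interchanged. A general section $W$ therefore has exactly the prescribed orders of vanishing along both conics, which is (a).

\item The evaluation maps onto $\Sigma_0$ and $\Sigma_2$, written in the monomial bases, are matrices holomorphic in $(h,v)$. They are surjective at $(0,0)$. So near that point they have holomorphic right inverses, and their kernels form vector bundles. The forms just chosen thus extend holomorphically with the same properties.
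\end{enumerate}
\end{Proof}

\subsection{The Deformation}

We can now prove Theorem \ref{T13}.

\medskip
\begin{Proof}
\begin{enumerate}
\item Introduce a small parameter $\lambda$, parameters $\eta=(\eta_p)\in\C^{10}$, and one parameter $u_{q,\mu}$ for each $\mu\in S_q$. Put $\sigma=(v,\eta,(u_{q,\mu}))$, and define
$$
F:=HG^2+\lambda^6W+\sum_{q}\sum_{\mu\in S_q}\lambda^{\,m_q-\wt\mu}\,u_{q,\mu}\,e_{q,\mu},
$$
where all the forms are evaluated at $(h,v)=(\lambda^4\eta,v)$.

\item In the local coordinates at $q$, set
$$
F_q(X,Y;\sigma,\lambda):=\lambda^{-m_q}\,F\bigl(\lambda^{\wt x}X,\ \lambda^{\wt y}Y\bigr).
$$
We claim that $F_q$ extends holomorphically to $\lambda=0$, for $(X,Y)$ in any bounded set, and we compute its value there.

The term $HG^2$ tends to $Y^2(\eta_q+\alpha_qY+\beta_qX^2)$ in type I, by (\ref{E6}). It tends to $\gamma_qX^2Y^2$ in types II and III. By Remark \ref{RW}(a), the term $\lambda^6W$ tends to the sum of its extreme terms.

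Now take a term of the double sum, indexed by $(q',\mu)$. At $q$, the form $e_{q',\mu}$ is an element $R$ of $J_q$, plus the monomial $\mu$ if $q'=q$. This monomial contributes exactly $u_{q,\mu}\,\mu(X,Y)$. By Remark \ref{RW}(b), $R$ is multiplied by at least the sixth power of $\lambda$. If the power is higher, the contribution of $R$ tends to zero. If it is exactly six, then $R$ is divisible by $G$, by Proposition \ref{PI}(c). In that case $R$ contains no extreme monomial, and its contribution again tends to zero.

\item At $\lambda=0$ we therefore have
$$
\begin{array}{lll}
\text{type I:}&F_q=\beta_qX^2Y^2+B_qX^3+\alpha_qY^3+\eta_qY^2&+\ \sum_{\mu\in S_q}u_{q,\mu}\,\mu(X,Y),\\[2pt]
\text{type II:}&F_q=\gamma_qX^2Y^2+B_qX^3+B_q'Y^3&+\ \sum_{\mu\in S_q}u_{q,\mu}\,\mu(X,Y),\\[2pt]
\text{type III:}&F_q=\gamma_qX^2Y^2+B_qX^2+B_q'Y^2&+\ \sum_{\mu\in S_q}u_{q,\mu}\,\mu(X,Y).
\end{array}
$$
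The coefficients $\alpha_q,\beta_q,\gamma_q,B_q,B_q'$ are non-zero and depend only on $v$. Near the five cusps of $H$ we do not rescale. There $F=HG^2$ at $\lambda=0$, and this also depends only on $v$.

\item In types I and II, the parameters belonging to $q$ add an arbitrary polynomial of degree at most two. In type III they add an arbitrary combination of $1,X,Y,XY$. Choose $\sigma_0$ with $v=0$, and with the other parameters as in Lemma \ref{LM}. The limiting equations then have five cusps coming from $H$, three cusps for each of the thirteen points of types I and II, and one tacnode.

\item Consider the derivative in $\sigma$, as a map to the direct sum of these $45$ Tjurina algebras. The parameters belonging to a point $q$ affect only the summands at $q$, and they map onto these by Lemma \ref{LM}. The parameters $v$ map onto the summands at the cusps of $H$, by the definition of $v$ and because $G$ is a unit there. So the derivative is block triangular with surjective diagonal blocks, and it is surjective.

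\item By Lemma \ref{LV}(b), for small $\lambda\ne0$ there is a $\sigma$ for which all $45$ germs acquire a cusp. For $\lambda\neq0$ the rescalings are changes of coordinates, so these are cusps of $F=0$. They are distinct, since the nineteen original points are distinct and the three cusps in each model are distinct. Their number is
$$
5+3\cdot10+3\cdot3+1=45 .
$$
\end{enumerate}
\end{Proof}

\section{The Main Theorem}

It remains to compare the two constructions with the upper bounds of Section 2.

\medskip
\noindent
{\bf Theorem \ref{MThm}} {\it We have $k(12)=40$ and $k(13)=45$. Both values are attained by irreducible curves.}

\medskip
\begin{Proof}
\begin{enumerate}
\item For $d=12$, Theorem \ref{THI} gives $8k\le324$, so $k(12)\le40$. The irreducible curve of Theorem \ref{T12} attains this bound.

\item For $d=13$, Theorem \ref{TZ} gives $k(13)\le z(13)=45$.

\item Let $F$ be the form of Theorem \ref{T13}. Suppose it had a multiple factor. A cusp is an isolated singular point, so all $45$ cusps would be cusps of the product of the simple factors of $F$. That product has degree at most $11$, and $z(11)=36$. Hence $F=0$ is reduced.

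\item By Theorem \ref{TZ}, this curve has at most $45$ singular points other than nodes. So it has exactly $45$ cusps, and any further singular point is a node. This proves $k(13)=45$.

\item Finally, suppose that the curve were a union of two curves of degrees $e$ and $13-e$, with $1\le e\le6$. Each cusp lies on just one of them. For $e=1$ there would be at most $k(12)=40$ cusps. For $e=2,\dots,6$ there would be at most $z(e)+z(13-e)\le36$. Hence the curve is irreducible.
\end{enumerate}
\end{Proof}

\appendix

\section{Notation}

$$
\begin{array}{ll}
k(d)&\text{the maximal number of cusps in degree $d$.}\\
z(d)&\text{Zariski's bound.}\\
\beta(\nu)&\text{the total ramification of a parametrized plane curve.}\\
T(f)&\text{the Tjurina algebra of $f$.}\\
Q,\ V&\text{the tangential map of the Hesse pencil, and its twelve base points.}\\
\Gamma&\text{the quartic $aQ_1+bQ_2+cQ_3=0$.}\\
D,\ D'&\text{the divisors cut on $\Gamma$ by the lines $L=0$ and $M=0$.}\\
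\tau,\ E&\text{the map of degree four induced by $Q$ on $\Gamma$, and a general fiber.}\\
t,\ u&\text{the functions $\ell_1(Q)/\ell_0(Q)$ and $L^2M\Delta/\ell_0(Q)^3$.}\\
N&\text{the covering $w^3=u$ of $\Gamma$; the normalization of $C_{12}$.}\\
H,\ G_1,\ G_2&\text{the quintic and the two conics; $G=G_1G_2$.}\\
h,\ v&\text{parameters deforming the ten tangencies and the five cusps.}\\
m_q,\ J_q,\ S_q&\text{the weight, ideal and monomials attached to the point $q$.}\\
\Sigma&\text{the finite scheme defined by the ideals $J_q$.}
\end{array}
$$

\begin{thebibliography}{99}

\bibitem{ad} M. Artebani and I. Dolgachev. The Hesse pencil of plane cubic curves. {\em Enseign. Math.}, 55, 2009.

\bibitem{cps} A. Calabri, D. Paccagnan, and E. Stagnaro. Plane algebraic curves with many cusps, with an appendix by Eugenii Shustin. {\em Ann. Mat. Pura Appl.}, 193, 2014.

\bibitem{cl} J. I. Cogolludo-Agust\'{\i}n and A. Libgober. Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves. {\em J. Reine Angew. Math.}, 697, 2014.

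\bibitem{gls} G.-M. Greuel, C. Lossen, and E. Shustin. {\em Introduction to Singularities and Deformations}. Springer, 2007.

\bibitem{gs} G.-M. Greuel and E. Shustin. Plane algebraic curves with prescribed singularities. arXiv:2008.02640, 2020.

\bibitem{hn} A. Hirano. Construction of plane curves with cusps. {\em Saitama Math. J.}, 10, 1992.

\bibitem{hz} F. Hirzebruch. Singularities of algebraic surfaces and characteristic numbers. {\em Contemp. Math.}, 58, 1986.

\bibitem{iv} K. Ivinskis. {\em Normale Fl\"achen und die Miyaoka--Kobayashi-Ungleichung}. Diplomarbeit, Bonn, 1985.

\bibitem{kl} R. Kloosterman. Cuspidal plane curves, syzygies and a bound on the MW-rank. arXiv:1107.2043, 2011.

\bibitem{la} A. Langer. Logarithmic orbifold Euler numbers of surfaces with applications. {\em Proc. London Math. Soc.}, 86, 2003.

\bibitem{lz} R. Lazarsfeld. {\em Positivity in Algebraic Geometry II}. Springer, 2004.

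\bibitem{le} S. Lefschetz. On the existence of loci with given singularities. {\em Trans. Amer. Math. Soc.}, 14, 1913.

\bibitem{sh} E. Shustin. Gluing of singular and critical points. {\em Topology}, 37, 1998.

\bibitem{za} O. Zariski. On the non-existence of curves of order 8 with 16 cusps. {\em Amer. J. Math.}, 53, 1931.

\end{thebibliography}

\end{document}
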